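\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Failure of the GOE for randomly flipped quasiperiodic tilings:\\ $r$-value statistics in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical $r$-value statistics indicate that the hopping Hamiltonian on an Ammann--Beenker (AB) tiling, randomized by simpleton flips, follows the Gaussian orthogonal ensemble (GOE). We prove that this cannot hold in the thermodynamic limit. For any fixed positive number of flips per vertex, the limiting fraction of $r$-values below $\varepsilon$ is at least $c\varepsilon$ with $c>0$. This is the order found for a Poisson spectrum, and it excludes GOE level repulsion. The Hamiltonian has unit hopping and no potential, and we use neither unfolding nor any regularity of the density of states. The proof rests on a multiscale analysis for purely geometric disorder near the spectral edge.
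\end{abstract}

\maketitle

Level repulsion is a standard diagnostic for the eigenstates of a complex system. For time-reversal invariant Hamiltonians, extended states are associated with the Gaussian orthogonal ensemble (GOE) \cite{Mehta}. States localized in distant regions do not repel, and give Poisson statistics \cite{Molchanov,Minami}. In two dimensions, scaling theory predicts that the second behaviour prevails in sufficiently large disordered samples \cite{AALR}, although the crossover may lie far beyond the reach of numerical diagonalization.

For quasiperiodic (QP) tilings, the natural disorder consists of local rearrangements of tiles, called simpleton or phason flips. Random-matrix statistics were found after unfolding for both randomized \cite{PJ} and perfect \cite{Zhong} Ammann--Beenker (AB) tilings. Grimm and R\"omer \cite{GR} avoided unfolding and obtained close agreement with the GOE for random-AB tilings with up to $16238$ vertices and $1$ to $1000$ flips per vertex. Jagannathan and Tarzia \cite{JT} subsequently noted that it is open whether phason disorder alone can localize states. The rigorous theory of discrete disorder \cite{BK,DS,Imbrie,LLZ} does not apply here. It concerns independent potentials that shift levels monotonically, whereas flips are correlated, change the graph, and are perturbations of indefinite sign.

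The statistic used in Ref.~\onlinecite{GR} is the $r$-value \cite{OH}. For ordered levels $E_n$ with spacings $s_n=E_{n+1}-E_n$, it is
\begin{equation}
r_n=\min\{s_n,s_{n-1}\}/\max\{s_n,s_{n-1}\},
\end{equation}
where we put $r_n=0$ if a spacing vanishes. For a Poisson spectrum, the probability of $r\le\varepsilon$ is $2\varepsilon/(1+\varepsilon)$. For the GOE, the density $P(r)$ vanishes linearly at $r=0$ \cite{Atas}, and this probability is $o(\varepsilon)$.

In this paper, we decide whether the GOE is the large-size limit for random-AB tilings at a fixed number of flips per vertex. It is not: the probability of $r\le\varepsilon$ is bounded below linearly in $\varepsilon$, however small or large the number of flips.

All tilings below are edge-to-edge tilings by rhombi with edges $\pm e_j$, where $e_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$ and $j=0,\dots,3$. The Hamiltonian $H=\sum_{\langle i,j\rangle}|i\rangle\langle j|$ is the adjacency matrix. The tiles at a three-valent vertex fill a hexagon, and a flip replaces them by the other tiling of that hexagon. We randomize a starting tiling by selecting each vertex at rate one during a time $t$, and flipping it whenever possible. Thus $t$ is the mean number of attempted flips per vertex.

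\begin{theorem}\label{main}
Fix $t,\kappa>0$. Consider finite or periodic starting tilings with $N\to\infty$ vertices, each of which agrees with the AB tiling on some disc of radius $\kappa\sqrt N$. There is $c=c(t,\kappa)>0$ such that, for every $0<\varepsilon\le1$,
\begin{equation}
\liminf_{N\to\infty}\frac1N\,\EE\,\#\{n:E_n>4,\ r_n\le\varepsilon\}\ \ge\ c\,\varepsilon .
\end{equation}
In particular, the ensemble-averaged $r$-value distribution of the nonzero levels does not converge to that of the GOE along any sequence of sizes.
\end{theorem}

Approximants generated by inflation satisfy the hypothesis, since each inflated tile of the seed is an AB patch holding a fixed fraction of the vertices. The confined states at $E=0$ play no role.

Let $Z_k=\sum_j[-k,k]e_j$ be the regular octagon of side $2k$, and call a patch \emph{admissible} if it occurs in a tiling of some $Z_k$. Every patch of our random tilings within the AB region is admissible. Conversely, every admissible patch is created by the flips with positive density (Lemma~\ref{plant} in the appendix). Suppose that some admissible patch carries a compactly supported eigenfunction with eigenvalue in $(4,5)$. That eigenvalue then has mean multiplicity of order $N$, and the theorem follows at once. We may therefore assume:
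\begin{itemize}
\item[(A)] No admissible patch carries a compactly supported eigenfunction with eigenvalue in $(4,5)$.
\end{itemize}

Under (A), the appendix proves two statements about the randomly flipped AB tiling of the plane. We write $B(y,R)$ for a disc, $|\psi|_U$ for the maximum of $|\psi|$ on $U$, and $H_U$ for the restriction of $H$ to $U$. A set $U$ is \emph{$R$-opaque at $E$} if
\begin{equation}\label{opaque}
|\psi(y)|\le e^{R^{1/4}}|(E'-H)\psi|_{B(y,\sqrt R)}+\tfrac12|\psi|_{B(y,\sqrt R)}
\end{equation}
for all $y\in U$, all $\psi$ and all $|E'-E|\le 2e^{-R^{1/3}}$. By iteration, a solution at energy $E'$ decays at least like $2^{-d/\sqrt R}$ at depth $d$ in $U$.

\begin{proposition}\label{P1}
There is an open interval $I\subset(4,5)$ such that, for all large $R$ and each $E\in I$, any given set of diameter at most $R^{10}$ is $R$-opaque at $E$ with probability at least $1-R^{-100}$.
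\end{proposition}

A finite set of energies divides $I$ into open \emph{cells}. A cell is \emph{long} if its length is at least $\exp(-N^{1/25})$.

\begin{proposition}\label{P2}
Let $D$ be a disc of radius $\kappa'\sqrt N$. There is a deterministic set of $O(N)$ energies such that, after adding any $O(N)$ further deterministic energies, the mean number of long cells containing a level of $H_D$ is at least $c'N$ for large $N$, with $c'>0$.
\end{proposition}

To deduce the theorem, we split the sample into independent parts, as in Refs.~\cite{Molchanov,Minami}. Put $R=N^{1/10}$ and $\eta=\exp(-N^{1/20})$. Let a region $\Lambda$ contain an annulus $U$ of width $4R$ that is $R$-opaque at $E$. Let $\Lambda_1$ and $\Lambda_2$ consist of $U$ together with the part of $\Lambda$ inside and outside it, respectively. In $H_{\Lambda_1}\oplus H_{\Lambda_2}$, each vertex of $U$ carries a two-component amplitude. Multiply the hopping across the middle circle of $U$ by a rotation of these components through an angle $\theta$. At $\theta=\pi/2$, the operator is unitarily equivalent to $H_\Lambda\oplus H_U$.

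Within $U$, the rotation can be gauged away. A normalized eigenvector with eigenvalue within $2e^{-R^{1/3}}$ of $E$ is therefore $O(2^{-\sqrt R})$ on the middle circle. Its eigenvalue moves at speed $O(N4^{-\sqrt R})\ll\eta$ as $\theta$ varies. Hence the counting functions of the two operators agree near $E$, up to a shift of energy by at most $\eta$.

The AB tiling is linearly repetitive \cite{Solomyak}. The starting tiling thus contains two disjoint translates of one AB patch of radius $2\kappa'\sqrt N$, with $\kappa'>0$. Let $D,D'$ be the concentric discs of half that radius. For each disc, we apply the above construction to its outermost annulus of width $4R$, and to a second such annulus at distance $4R$ outside it. Near every energy at which all four annuli are opaque, the counting functions of
\begin{equation}\label{split}
H\oplus H_1\quad\text{and}\quad H_D\oplus H_{D'}\oplus H_{\rm out}\oplus H_2
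\end{equation}
then agree up to a shift of $4\eta$. Here $H_1$ and $H_2$ live on annuli and have only $O(N^{3/5})$ levels. By locality of the dynamics (see appendix), with probability $1-o(1)$ each of $H_D,H_{D'},H_{\rm out}$ can be generated from the flip attempts within distance $R$ of its region. We use these versions. They are independent, and the first two have the same law.

Take the cells of Proposition~\ref{P2}, refined so that each contains on average at most $1/2$ levels of $H_{\rm out}$. Let $K=\lceil2/c'\rceil$. At most $N/K$ cells contain more than $K$ levels of $H_D$. So, on average, at least $c'N/2$ long cells contain between $1$ and $K$ of them. Divide every cell into $M\gg K$ equal bins. In each cell of this kind, some occupied bin is followed, on one side and within the cell, by at least $M/(2K+2)$ empty bins. Select one such bin and side by a fixed rule, and call this a \emph{label} of $H_D$.

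There are $O(NM)$ possible labels, and their probabilities $p_a$ sum to at least $c'N/2$. Consider the cells in which $H_D$ and $H_{D'}$ have the same label and $H_{\rm out}$ has no level. By independence and the Cauchy--Schwarz inequality, their mean number is at least
\begin{equation}
\tfrac12\sum_a p_a^2\ \ge\ c''N/M .
\end{equation}
Discard the $O(N^{3/5})$ long cells within $4\eta$ of a level of $H_1$ or $H_2$. By Proposition~\ref{P1}, with probability $1-o(1)$ the annuli are opaque at all $O(NM)$ bin endpoints. We can then use \eqref{split}, noting that the bins of a long cell are much longer than $\eta$.

In each remaining cell, $H$ has at least two levels within $4\eta$ of the labelled bin. It has none in the adjacent empty run, except within $4\eta$ of the ends of that run. Of the former levels, the one closest to the run has $r_n\le 8(K+1)/M$, unless it is the top level. Each $n$ arises from at most two cells. Choosing $M$ to be a large constant times $K/\varepsilon$ proves Theorem~\ref{main}.

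The constant $c$ comes from rare regions and is not explicit, so there is no conflict with the data of Ref.~\onlinecite{GR}. We do not prove that the whole distribution becomes Poissonian. Nor do we prove (A); the theorem holds whether or not it is true. Perfect AB tilings, and the regime where $t$ diverges with $N$, are not covered. For every fixed number of flips per vertex, however, the GOE can only be an approximation to the level statistics of large random-AB tilings. Geometric disorder alone removes the suppression of small $r$-values.

\appendix
\section*{Appendix}

We prove Propositions~\ref{P1} and \ref{P2} under (A). The induction on scales is of the type introduced in Refs.~\cite{FS,vDK}. The removal of resonances by discrete variables goes back to Refs.~\cite{BK,Imbrie,DS}, and martingale arguments for this purpose appear in Refs.~\cite{LSZ,LLZ}. Following a level through the scales is an idea of Ref.~\onlinecite{Imbrie}. The work specific to flips is in Lemmas~\ref{edge}--\ref{wegner}.

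Vertices lie in the module $\bigoplus_j\ZZ e_j\cong\ZZ^4$. To compare tilings, we let the Hamiltonian $H_\tau$ of a tiling $\tau$ act on functions on this module, with non-vertices isolated. A solution of $H_\tau\psi=E\psi$ with $E\ne0$ then vanishes at non-vertices. We write $\|\cdot\|$ for the $\ell^2$ norm. The vertices of the initial AB tiling are called \emph{sites}; every point is within distance $1$ of one. By linear repetitivity, there are $O(R^2)$ different AB patches of radius $R$ about sites. Until the proof of Proposition~\ref{P2}, the positive constants $c,C$ depend only on $t$.

\medskip
\textit{Locality and planting.} The dynamics is generated by a Poisson process $\omega$ of \emph{attempts} in $\mathbb R^2\times[0,t]$, of intensity $16/\pi$. An attempt flips the vertex within distance $1/4$ of its position, if there is one and it is three-valent. It involves only tiles within distance $3$. A \emph{chain} is a time-ordered sequence of attempts with successive distances at most $6$.

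The mean number of chains of $n$ attempts meeting a unit disc is at most $nC^n/n!$, which is below $e^{-n}$ for large $n$. Where there is no such chain, the tiling is determined by the attempts within distance $6n+3$. Moreover, no vertex there has moved $n$ times, and every unit square contains fewer than $n$ attempts.

A \emph{track} is a maximal ribbon of tiles glued along parallel edges. Contracting a track gives another tiling. If all tracks with different edge directions cross, contracting those that miss a connected patch embeds the patch in a tiled zonogon. This extends to some $Z_k$ by adding strips of rhombi. Hence all patches obtained from the AB tiling by finitely many flips are admissible.

We use two known facts. Any two rhombus tilings of a simply connected polygon are connected by flips \cite{Kenyon}. In a tiling of the plane, any two vertices are joined by a path that is monotone in each $\ZZ^4$ coordinate \cite{BMS}, so graph distance equals $\ell^1$ distance in $\ZZ^4$.

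\begin{lemma}\label{plant}
For each $k$ there is $\rho_k$ such that, for every site $x$, any tiling of $x+Z_k$ can be produced from the AB tiling by boundedly many flips in $B(x,\rho_k)$.
\end{lemma}

\pf The AB tiling is dual to four unit grids of lines $e_j\cdot\xi=\gamma$ \cite{deBruijn}. Put the origin in the cell dual to $x$. In each grid, replace the $k$ nearest lines on either side by
\[
e_j\cdot\xi=\gamma\min\{1,\epsilon+|e_j^\perp\cdot\xi|/(10k)\},
\]
and perturb slightly to remove triple points. The slopes are at most $1/10$. Curves of one family remain disjoint, and curves of different families cross exactly once. The dual tiling is unchanged outside a disc of radius $O(k)$. For small $\epsilon$, the mutual crossings of the bent curves lie in a disc met by no other line, so their tiles fill $x+Z_k$. Retile this octagon and apply flip connectivity. Only finitely many patches are involved. \done

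With probability bounded below, the attempts in $B(x,\rho_k+10)$ consist of exactly these flips, all before time $t/2$. We then say that the patch is \emph{planted}. These events are independent for disjoint discs.

\medskip
\textit{The spectral edge.} Let $E_*$ be the supremum of $\|H\|$ over all tilings of all $Z_k$. Each such tiling extends periodically to the plane by the usual pattern of octagons and squares. All tracks with different edge directions cross in this extension, so its patches are admissible.

\begin{lemma}\label{edge}
We have $\sqrt{18}\le E_*\le8/\sqrt3$. There is an admissible patch $O$ with the following property. If, in a tiling with admissible patches, every vertex of a finite set $\Lambda$ is within distance $d\ge1$ of a copy of $O$, then $\|H_\Lambda\|\le E_*-e^{-Cd}$.
\end{lemma}

\pf The dice lattice, drawn with three edge directions, gives $\sqrt{18}$. For a rhombus with angle $\theta$ at corners $1$ and $3$, the product $(\psi_1+\psi_3)(\psi_2+\psi_4)$ is at most
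\[
\frac{\theta(\psi_1^2+\psi_3^2)+(\pi-\theta)(\psi_2^2+\psi_4^2)}{\sqrt{\theta(\pi-\theta)}} .
\]
The products sum to $\langle\psi,H\psi\rangle$, the denominator is at least $\sqrt3\pi/4$, and the angles at a vertex sum to $2\pi$. This gives $8/\sqrt3$.

Now start from the square grid with edges $e_0,e_2$. Give one row the edge $e_3$, and let it cross an adjacent row once. Do the same with one column and $e_1$. The graph of the resulting tiling $\tau_\square$ is $\ZZ^2$ with two split vertices, placed at $(10,0)$ and $(0,10)$. The first is replaced by two nonadjacent vertices, each joined to the upper neighbor, the lower neighbor and one lateral neighbor. The second is its rotated version. Each split can be slid along its axis. A large rectangular patch becomes a zonogon when the reentrant corner on each side is filled with rhombi, so it is admissible. The Schur test with the square root of the degree gives
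\begin{equation}\label{schur}
\|H_{\tau_\square}\|\le(6+2\sqrt3)/\sqrt5<\sqrt{18}.
\end{equation}

If the amplitudes at the affected vertices are chosen optimally, a split on the horizontal axis increases $\langle\psi,(H-\lambda)\psi\rangle$ by
\begin{equation}\label{gain}
[(\psi_\uparrow+\psi_\downarrow)^2-2\psi_\leftarrow\psi_\rightarrow]/\lambda ,
\end{equation}
where the arrows label the four neighbors. Let $\psi>0$ solve $H\psi=E_*\psi$ on $\tau_\square$. We claim that sliding a split gives arbitrarily large gains.

Away from the splits, $\psi=\psi^0+\psi^1$, where $\psi^0$ solves the equation on all of $\ZZ^2$ and $\psi^1$ decays exponentially. The maximum principle gives $\psi^0\ge0$, and \eqref{schur} gives $\psi^0\ne0$. By the Choquet--Deny theorem \cite{CD}, $\psi^0$ is a positive superposition of exponentials $e^{\vartheta\cdot y}$ with $2\cosh\vartheta_1+2\cosh\vartheta_2=E_*$. It is therefore unbounded on one of the axes, say the horizontal one, and $\psi^0_\uparrow+\psi^0_\downarrow\ge2\psi^0$. For $\psi^0$, the bracket in \eqref{gain} is then at least
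\[
[4-\tfrac12(E_*-2)^2](\psi^0)^2\ge\tfrac12(\psi^0)^2 .
\]
Since neighboring values of a positive solution differ by a factor of at most $5$, the correction from $\psi^1$ is negligible where $\psi^0$ is large. This proves the claim.

The same factor of $5$ gives compactness. Hence there is a finite patch $O$ of $\tau_\square$, with centre $o$, such that every positive solution on $O$ with $\lambda$ close to $E_*$ gains at least $\psi(o)^2$ by a slide in the interior of $O$.

Enlarge $\Lambda$ by the nearby copies of $O$ and by paths of length $Cd$ leading to them. Let $\psi>0$ be the top eigenvector on a component, with eigenvalue $\lambda$, which we may assume close to $E_*$. For a maximal disjoint family of copies, $\sum\psi(o)^2\ge e^{-Cd}\|\psi\|^2$. Performing all the slides gives an admissible patch and a vector $\psi'$ with $\|\psi'\|\le C\|\psi\|$ and $(E_*-\lambda)\|\psi'\|^2\ge\sum\psi(o)^2$. \done

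\textit{The initial scale.} Fix a large constant $\rho$. A point $x$ is \emph{tame} if $B(x,10\rho)$ meets no chain of $\rho$ attempts and contains no attempt later than $t-\rho^{-3}$. The probability that all points within distance $1$ of a given square of side $\rho$ are tame tends to $1$ as $\rho\to\infty$. These events have finite range of dependence in units of $\rho$.

Let $L_0$ be large and $\delta=L_0^{-1/20}$. Consider the following conditions on a site $y$.
\begin{itemize}
\item[(a)] No chain of $L_0^{1/100}$ attempts meets $B(y,5L_0)$.
\item[(b)] Each disc of radius $(\log L_0)^{3/4}$ in $B(y,5L_0)$ contains planted copies of $O$ and $Z_1$.
\item[(c)] Each path in $B(y,L_0)$ of diameter at least $L_0/3$ has a vertex that is tame together with its neighbors.
\end{itemize}
By locality, planting and a Peierls argument, they fail with probability at most $\exp[-c(\log L_0)^{3/2}]$.

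Assume them, and let $x$ be a tame vertex within distance $1$ of $y$. There is a flip sequence $\sigma_0,\dots,\sigma_n$ in $B(x,8\rho)$, with $n\le C$, from the actual tiling to one in which $x$ is not a vertex. Indeed, undo in reverse time order all attempts reached by chains from $B(x,\rho_1+3)$. This restores the AB tiling in $B(x,\rho_1)$. If $x$ is still a vertex, use Lemma~\ref{plant} to tile $x+Z_1$ by a doubled and subdivided tiling of the unit octagon. Each vertex of that tiling has at least two coordinates $\pm1$ relative to $x$.

Choose by a fixed rule eight planted copies of $Z_1$, nearest to the points $x\pm L_0^{1/30}e_j$. Let $\mathcal T_x$ consist of the $\sigma_i$ and of all tilings obtained from a $\sigma_i$ by retiling one of these octagons. Each member of $\mathcal T_x$ is realized, with no other change, by adding to $\omega$ at most $k_0$ attempts later than $t-\rho^{-3}$. The added attempts can be chosen from a set of measure at least $c$. The constants $k_0$ and $c$ do not depend on $L_0$.

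Put $B=B(x,2L_0)$ and $G_\tau(z)=(z-H_{\tau,B})^{-1}$. By (b) and Lemma~\ref{edge},
\begin{equation}\label{gap}
\|H_{\tau,B}\|\le E_*-2\delta\qquad(\tau\in\mathcal T_x).
\end{equation}
We now define boundedly many \emph{test functions} $T(z)$. Each is a polynomial of bounded degree in the entries of the $G_\tau(z)$ and satisfies, as $z\to\infty$,
\begin{equation}\label{lead}
T(z)\sim T_0z^{-m},\qquad T_0\in\ZZ\setminus\{0\},\quad m\le1/\delta .
\end{equation}
For a flip $v\to v'$, we denote by $a$ and $b$ the indicator vectors of the three neighbors of $v$ and of $v'$.

First fix $\sigma_i$ and an octagon, with coordinates shifted to $\{0,1,2\}^4$. The hexagon spanned by $e_1,e_2,e_3$ at $(1,0,0,0)$ meets the boundary only in that midpoint. The hexagon spanned by $e_0,e_1,e_2$ at $(0,0,0,0)$ has as its only boundary vertices that corner and the same midpoint. Both extend to tilings of the octagon by adding strips. With their rotations, they give sixteen pairs $\tau,\tau'$ differing by a flip. For $u$ supported on the sixteen boundary vertices,
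\[
z^3\langle u,(G_{\tau'}-G_\tau)u\rangle\to(b\cdot u)^2-(a\cdot u)^2 .
\]
Up to sign, the limits are $u_{\rm mid}^2$ and $u_{\rm corner}^2-u_{\rm mid}^2$. They have no common nonzero complex root. The resultant of the sixteen forms $\langle u,(G_{\tau'}-G_\tau)u\rangle$ therefore satisfies \eqref{lead}. These resultants are the test functions of the first kind.

Next consider the flip $v\to v'$ from $\sigma=\sigma_i$ to $\sigma_{i+1}$. Label the edges at $v$ as $g_1,g_2,g_3$, with $g_1\cdot g_2=g_1\cdot g_3=-1/\sqrt2$. Choose boundary vertices $y_\pm$ of the octagons near $x\pm L_0^{1/30}g_1$, and set
\begin{equation}\label{det}
T=G_\sigma(y_+,v)(G_\sigma b)(y_-)-G_\sigma(y_-,v)(G_\sigma b)(y_+).
\end{equation}
By (a), the $j$th coordinate of $y_\pm-v$ is $\frac12e_j\cdot(y_\pm-v)+O(L_0^{1/100})$. The coordinates along $g_2$ and $g_3$ are thus negative for $y_+$ and positive for $y_-$. Hence no vertex of $b$ is closer than $v$ to $y_+$ in the graph, while $v+g_2+g_3$ is two steps closer than $v$ to $y_-$. For vertices at graph distance $d$, the leading term of $G_\sigma$ is $z^{-d-1}$ times the number of shortest paths. The first product in \eqref{det} dominates, and \eqref{lead} holds.

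Call $y$ \emph{$0$-good} at $E$ if (a)--(c) hold and $|T(E)|\ge e^{-\sqrt{L_0}}$ for all test functions of all tame vertices within distance $1$ of $y$.

\begin{lemma}\label{start}
There is $E_0\in[E_*-\delta/2,E_*]$, in the spectrum of a periodic tiling with admissible patches, such that for all $E\in I:=(E_0-e^{-L_0},E_0+e^{-L_0})$ each site fails to be $0$-good with probability at most $\exp[-c(\log L_0)^{3/2}]$.
\end{lemma}

\pf Cut a nearly maximizing tiling along a randomly shifted square grid of mesh $C/\delta$. Each edge is lost with probability at most $2\delta/C$. So some connected piece, with $O(\delta^{-2})$ edges, has top eigenvalue at least $E_*-\delta/4$. Contracting tracks and extending periodically puts this piece in a periodic tiling with $n=O(\delta^{-4})$ vertices per cell.

Let $\psi>0$ be the periodic top eigenvector. The distance of a Rayleigh quotient from the top of the band is
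\[
\sum_{\text{edges }uv}\psi_u\psi_v|h_u-h_v|^2\Big/\sum_u\psi_u^2|h_u|^2
\]
for the trial vector $h\psi$. If $h$ is antiperiodic, this is at least $e^{-Cn}$, because $\max\psi/\min\psi\le5^n$. The top band thus contains an interval $I_0\subset[E_*-\delta/2,E_*]$ of length at least $\exp(-CL_0^{1/5})$.

Put $z=\frac12(E_*-2\delta)(\zeta+\zeta^{-1})$. By \eqref{gap} and \eqref{lead}, $\tilde T=\zeta^{-m}T$ is analytic for $|\zeta|<1$. It satisfies $|\tilde T(0)|\ge e^{-C/\delta}$, and $|\tilde T|\le e^{C/\delta}$ for $|\zeta|\le1-\delta$. The interval $I_0$ corresponds to points with $1-\zeta\ge c\sqrt\delta$. By Jensen's formula, there are at most $C\delta^{-2}$ zeros $\zeta_i$ with $|\zeta_i|\le1-2\delta$. The Poisson--Jensen formula then gives, on $I_0$,
\[
-\log|T|\le C\delta^{-3}+\sum_i\log\frac2{|\zeta-\zeta_i|}.
\]
Exclude the points within $\exp(-L_0^{0.35})$ of these zeros. We find $|T|\ge2e^{-\sqrt{L_0}}$ on $I_0$, outside a set of measure at most $\exp(-L_0^{1/3})$.

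Now average over $\omega$, and sum over the $O(L_0^2)$ initial patches around a site. By Fubini's theorem, there is $E_0\in I_0$ at which this bound fails with probability at most $\exp(-L_0^{1/4})$, for every site. Since $|T'|\le\delta^{-C}$, the bound persists on $I$ with the factor $2$ removed. \done

\textit{Sensitivity to flips.} From now on, $E\in I$ is fixed and $G_\tau=G_\tau(E)$, so $\|G_\tau\|\le1/\delta$. The next lemma takes the place of monotonicity.

\begin{lemma}\label{sens}
Let $x$ be a tame vertex within distance $1$ of a $0$-good site, and let $H\psi=E\psi$ on $B$. There is $\tau\in\mathcal T_x$ such that $s=(H_\tau-H)\psi$ satisfies
\begin{align}
\|s\|&\ge e^{-3\sqrt{L_0}}|\psi(x)|,\label{s1}\\
|\langle\psi+G_\tau s,s\rangle|&\ge e^{-5\sqrt{L_0}}\|s\|^2.\label{s2}
\end{align}
\end{lemma}

\pf The vector $u_0=(E-H_B)\psi$ is supported at the boundary of $B$. Put $\psi_\tau=G_\tau u_0$ and $F(\tau)=\langle u_0,\psi_\tau\rangle$, and let $\Delta$ be the maximum of $|F(\tau)-F(\sigma_0)|$ over $\mathcal T_x$.

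Fix $\sigma_i$ and an octagon. Eliminating the vertices outside the octagon gives a vector $u$ on its boundary such that, for all its tilings $\tau$, we have $\psi_\tau=G_\tau u$ on the octagon. Moreover, $\psi_\tau-G_\tau u$ and $F(\tau)-\langle u,G_\tau u\rangle$ do not depend on $\tau$. All sixteen quadratic forms are therefore at most $2\Delta$ at $u$. The resultant times the seventeenth power of any coordinate is a combination of the forms, with coefficients polynomial in the variables and in the coefficients of the forms \cite{Macaulay}. Hence
\[
\|u\|^2\le\delta^{-C}e^{\sqrt{L_0}}\Delta .
\]
This bounds $\psi_{\sigma_i}$ on the octagon, and the change of $\psi_{\sigma_i}$ under retiling it.

For consecutive $\sigma,\sigma'$, the resolvent identity gives
\[
\psi_{\sigma'}-\psi_\sigma=\beta(G_\sigma b+\mathbf 1_{v'})-\beta'G_\sigma\mathbf 1_v ,
\]
with $\beta=\psi_{\sigma'}(v')$ and $\beta'=a\cdot\psi_{\sigma'}$. The left side has just been bounded at $y_\pm$. The determinant \eqref{det} then bounds $\beta$ and $\beta'$. Summing along the sequence, we obtain
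\[
\|\psi_\tau-\psi\|\le e^{2\sqrt{L_0}}\sqrt\Delta\qquad(\tau\in\mathcal T_x).
\]
Since $\psi_{\sigma_n}(x)=0$, the same bound holds for $|\psi(x)|$.

Take $\tau$ attaining $\Delta$. Then $\psi_\tau-\psi=G_\tau s$ and $\Delta=|\langle\psi+G_\tau s,s\rangle|$, so \eqref{s2} follows from $\|s\|\le10\|\psi_\tau-\psi\|$. The symmetric matrix $H_\tau-H$ has boundedly many nonzero entries, all $\pm1$. Thus $|\langle\psi,s\rangle|\le C\|s\|^2$ and $\Delta\le C\|s\|^2/\delta$, which gives \eqref{s1}. \done

\textit{Removing resonances.} Call a point $y$ \emph{$\ell$-regular} if, for all $\psi$,
\begin{equation}\label{reg}
|\psi(y)|\le e^{\sqrt\ell}|(E-H)\psi|_{B(y,\ell)}+e^{-\ell^{3/4}}|\psi|_{B(y,\ell)} .
\end{equation}
Suppose all points of a bounded set $U$ are $\ell$-regular. Let $U^+$ be the $\ell$-neighborhood of $U$, and let $f=(E-H)\psi$ on $U^+$. Iterating \eqref{reg} gives, for $y\in U$,
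\begin{multline}\label{iter}
|\psi(y)|\le4e^{\sqrt\ell}\,2^{-\operatorname{dist}(y,\operatorname{supp}f)/\ell}|f|_{U^+}\\
+\max_{y'\in U^+\setminus U}2^{-|y-y'|/\ell}|\psi(y')| .
\end{multline}

Put $C_0=4k_0+1$, $\alpha=10C_0+200$, $J=2\alpha$ and $L_{k+1}=L_k^\alpha$. We take $L_0$ to be an integer that is large in terms of these constants. We shall define $k$-good sites $y$ with three properties.
\begin{itemize}
\item[(i)] Goodness depends only on the attempts in $B(y,12L_k)$. It excludes chains of $L_k/10$ attempts meeting $B(y,L_k)$.
\item[(ii)] Points within distance $1$ of a $k$-good site are $L_k$-regular.
\item[(iii)] A site is $k$-bad with probability at most $L_k^{-1000\alpha}$.
\end{itemize}
For $k=0$, (i) is clear and (iii) is Lemma~\ref{start}. Property (ii) follows from (b) and Lemma~\ref{edge}: by the Neumann series, the Green function of a disc is at most $\delta^{-1}(1-\delta/5)^d$ at distance $d$.

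Assume (i)--(iii) for $k$. Write $\ell=L_k$, $L=L_{k+1}$, $w=\ell^4$ and $q=\ell^{C_0+10}$. For a nonempty set $X$ of at most $J$ sites, let $d$ be the distance to $X$. Define layers $\Gamma_j=\{|d-jw|\le2\ell\}$, and let $m_j(\psi)$ be the $\ell^2$ norm on $\Gamma_j$. Let $\mathcal K_j$ be the space of real functions on $\{d\le jw+2\ell\}$ that solve $H\psi=E\psi$ on $\{d\le jw+2\ell-1\}$.

Let $n_j$ be the positive index of the quadratic form $m_{j-1}^2-m_j^2$ on $\mathcal K_j$. It counts solutions that still decay outwards at $\Gamma_j$. We call $X$ \emph{resonant} if all sites with $40\ell\le d\le(q+1)w$ are $k$-good and $n_q\ge1$.

A site $y$ is \emph{$(k+1)$-good} if $B(y,L)$ meets no chain of $L/10$ attempts, contains no $J+1$ $k$-bad sites at mutual distances above $30\ell$, and contains no resonant set.

\begin{lemma}\label{wegner}
A given $X$ is resonant with probability at most $e^{-\ell}$.
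\end{lemma}

\pf \emph{Step 1: reduction to one stage.} In a good region, \eqref{iter} gives
\begin{equation}\label{three}
m_j\le e^{-\ell^2}(m_{j-1}+m_{j+1})
\end{equation}
for solutions. Thus $m_{j+1}<m_j$ implies $m_j\le2e^{-\ell^2}m_{j-1}$. It follows that $n_{j+1}\le n_j$. Also $n_2\le\ell^6$, which bounds the number of vertices in $\Gamma_1$.

Fix $j\in\{2,7,12,\dots\}$ with $j+5\le q$. Condition on the attempts with $d<(j+\frac12)w$, and compute $\mathcal K_j$ from them. If $n_j\ge1$, choose a subspace $\mathcal W\subset\mathcal K_j$ of codimension $n_j$ on which $m_{j-1}\le m_j$, and a vector $\psi_*\notin\mathcal W$. Let $A$ be the event that
\begin{itemize}
\item all sites with $|d-(j+2)w|\le3w+3\ell$ are $k$-good;
\item some $\psi\in\mathcal K_{j+5}$ restricts to an element of $\psi_*+\mathcal W$ and has $m_{j+5}(\psi)<m_{j+4}(\psi)=:\mu$.
\end{itemize}
If $n_j=0$, let $A$ be empty. By (i), the first condition ensures that $\mathcal K_j$ was computed correctly, and $A$ is determined by the attempts with $d<(j+\frac{11}2)w$. For each $\omega\in A$ we select one such $\psi$ measurably. We shall show that, conditionally,
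\begin{equation}\label{escape}
\PP(A)\le\ell^{C_0}\,\PP(A^c).
\end{equation}

This suffices. Suppose $X$ is resonant and $n_{j+5}=n_j$. A maximal positive subspace of $\mathcal K_{j+5}$ then restricts to a complement of $\mathcal W$, so $A$ occurs. Hence $A$ fails in at most $\ell^6$ of the roughly $q/5$ stages. By \eqref{escape}, each stage fails with conditional probability at least $\frac12\ell^{-C_0}$. A binomial tail bound gives the lemma.

We need one comparison estimate. Let $\mathcal B=\{|d-(j+2)w|\le w\}$. Let $\psi,\psi'$ belong to two configurations in $A$, with outer norms $\mu,\mu'$, and put $\phi=\psi'-\psi$. Suppose that $H$ is $\ell$-regular throughout the stage and that $f=(E-H)\phi$ is supported within $2\ell$ of $\mathcal B$. We have $m_{j-1}(\phi)\le m_j(\phi)$ and $m_{j+5}(\phi)\le\mu+\mu'$. By \eqref{iter}, both $m_j(\phi)$ and $m_{j+4}(\phi)$ are then at most $2e^{-\ell^2}(|f|_\infty+\mu+\mu')$. Consequently, on the stage,
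\begin{equation}\label{comp}
\mu'\le2\mu+e^{-2\ell}|f|_\infty,\qquad|\phi|\le5e^{\sqrt\ell}|f|_\infty+4\mu .
\end{equation}

\emph{Step 2: accessible vertices.} Call a vertex of the stage \emph{accessible} if it is tame and, for each $i<k$, all sites within distance $L_{i+1}^{0.9}$ of it are $i$-good. On $A$, each path of diameter at least $\ell$ in $\mathcal B$ has a vertex that is accessible together with its neighbors. Indeed, near an $(i+1)$-good site, the $i$-bad sites lie in at most $J$ discs of radius $30L_i$. A path of diameter $L_{i+1}$ starting there has a subpath of diameter $L_i$ that stays $2L_{i+1}^{0.9}$ away from these discs. Descend through the scales and finally use (c).

Let $y$ lie at least $2\ell$ inside $\mathcal B$. Then there is an accessible $x$ with
\begin{equation}\label{acc}
|x-y|\le\ell+1,\qquad|\psi(x)|\ge e^{-2\sqrt\ell}|\psi(y)| .
\end{equation}
To see this when $y$ is not accessible, delete all vertices that are accessible together with their neighbors. The component $Y$ of $y$ has diameter less than $\ell$. Both ends of every edge leaving $Y$ are accessible, and $(E-H)(\psi\mathbf 1_Y)$ involves only the values of $\psi$ at these ends. Apply \eqref{reg} to $\psi\mathbf 1_Y$ at a maximum of its modulus.

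\emph{Step 3: moves.} A \emph{move} for $\omega\in A$ is a set $P$ of at most $k_0$ additional attempts in $\mathcal B$, of spatial diameter at most $L_0$, such that:
\begin{itemize}
\item adding $P$ changes the tiling only within distance $3$ of its positions;
\item $s=(H_{\omega\cup P}-H_\omega)\psi$ satisfies $\|s\|\ge e^\ell\mu$;
\item $\omega\cup P\notin A$.
\end{itemize}
Suppose that $y$ lies at least $5\ell$ inside $\mathcal B$ and
\begin{equation}\label{large}
|\psi(y)|\ge e^{\ell-2\sqrt\ell}\mu .
\end{equation}
We claim that the moves within $4\ell$ of $y$ have measure at least $c$.

By \eqref{reg}, $|\psi|$ exceeds $|\psi(y)|$ by a factor of at least $e^{\ell^{3/4}}$ somewhere in $B(y,\ell)$. Apply \eqref{acc} there, and then Lemma~\ref{sens}. This gives $x$ and $\tau\in\mathcal T_x$ with $\|s\|\ge e^\ell\mu$. The sets $P$ realizing $\tau$ have measure at least $c$. It remains to exclude $\omega\cup P\in A$.

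Suppose this holds, with solution $\psi'$. Put $\phi=\psi'-\psi$ and $\Phi=|\phi|_B$, where $B=B(x,2L_0)$. Then $f=(E-H_\omega)\phi$ is supported in $B(x,L_0/2)$, and $|f|_\infty\le13\Phi$. Starting from \eqref{comp}, accessibility and \eqref{iter} give, by descending induction on $i$,
\[
|\phi|_{B(x,4L_i)}\le5e^{\sqrt{L_i}}|f|_\infty+4\mu .
\]
Here we used $L_{i+1}^{0.9}/L_i\gg\sqrt{L_{i+1}}$. Next to the boundary of $B$, $L_0$-regularity gains a further factor $e^{-L_0^{3/4}}$. Since $(E-H_\tau)\phi=s$, we get, on $B$,
\[
\|\phi-G_\tau s\|\le e^{-L_0^{0.7}}(\Phi+\mu).
\]
Hence $\Phi\le2\|s\|/\delta$ and $\|\phi-G_\tau s\|\le e^{-L_0^{2/3}}\|s\|$. By \eqref{s2},
\[
|\langle\psi',s\rangle|\ge\tfrac12e^{-5\sqrt{L_0}}\|s\|^2 .
\]
But Green's identity on $\{d\le(j+4)w\}$ and \eqref{comp} give $|\langle\psi',s\rangle|\le C\mu\mu'\le e^{-\ell}\|s\|^2$. This contradiction proves the claim.

\emph{Step 4: configurations with many preimages.} Let $x_P$ be the position of the earliest attempt in $P$. Suppose $P_1,P_2\subset\omega'$ are moves for $\omega_i=\omega'\setminus P_i$, with data $\psi_i,\mu_i,s_i$ and $\|s_1\|\le\|s_2\|$. Suppose also that $x_{P_2}$ is at least $10\ell$ from $x_{P_1}$ and from the edge of $\mathcal B$. We claim that the moves for $\omega_1$ within $7\ell$ of $x_{P_2}$ have measure at least $c$.

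Near every point, the tiling of $\omega'$ agrees with that of $\omega_1$ or $\omega_2$. So $H_{\omega'}$ is $\ell$-regular throughout the stage. For $\phi=\psi_1-\psi_2$, we have $(E-H_{\omega'})\phi=s_2-s_1$. By \eqref{comp},
\[
\mu_1\le3e^{-\ell}\|s_2\|,\qquad|\phi|\le6e^{\sqrt\ell}\|s_2\| .
\]
The support of $s_2$ has bounded size, so $|\phi(y)|\ge c\|s_2\|$ at some $y$ in or next to it. Apply \eqref{reg} there for $H_{\omega_2}$, using $(E-H_{\omega_2})\phi=(E-H_{\omega_2})\psi_1$. This gives
\[
|\psi_1|_{B(y,\ell+1)}\ge ce^{-\sqrt\ell}\|s_2\|\ge e^{\ell-2\sqrt\ell}\mu_1 ,
\]
and Step 3 applies.

\emph{Step 5: double counting.} Give a move the weight $\gamma(P)=2^{-|d(x_P)-(j+2)w|/\ell}$. Let $\Xi(\omega)$ be the integral of $\gamma$ over all moves for $\omega$, with respect to the Poisson intensity on unordered sets. By \eqref{three}, some point of $\Gamma_{j+2}$ satisfies \eqref{large}. Hence $\Xi\ge c$ on $A$.

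Given $\omega'$, list all $P_1,\dots,P_n\subset\omega'$ that are moves for $\omega'\setminus P_i$, in order of increasing $\|s_i\|$. The list is empty if $\omega'\in A$. By (i), at most $\ell^{4k_0}$ of these sets are located in any disc of radius $20\ell$. In particular, $n$ is polynomial in $\ell$. Those within $10\ell$ of the edge of $\mathcal B$ thus have total weight at most $1$. Step 4 now gives
\[
1+\sum_{i'\ge i}\gamma(P_{i'})\le C\ell^{4k_0}\,\Xi(\omega'\setminus P_i),
\]
and therefore
\[
\sum_i\frac{\gamma(P_i)}{\Xi(\omega'\setminus P_i)}\le C\ell^{4k_0}\log(1+n)\le\ell^{C_0}.
\]
The Mecke formula \cite{LP} states that $\EE\sum_{P\subset\omega}h(\omega\setminus P,P)=\EE\int h(\omega,P)\,dP$ for $h\ge0$. So the last sum has mean $\PP(A)$, which proves \eqref{escape}. \done

\textit{Proof of Proposition~\ref{P1}.} Property (i) for $k+1$ is immediate. By independence at distances above $30\ell$ and Lemma~\ref{wegner}, a site is $(k+1)$-bad with probability at most
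\[
e^{-L/20}+(CL^2\ell^{-1000\alpha})^{J+1}+(CL^2)^Je^{-\ell}\le L^{-1000\alpha}.
\]
This is (iii). For (ii), we first note that (A) implies
\begin{equation}\label{liouville}
\|\phi\|\le e^{Cn^2}\|(E-H)\phi\|
\end{equation}
for $\phi$ supported on a set $V$ of $n$ vertices. Let $Q$ be the hopping matrix from $V$ to its complement. The common kernel of $QH_V^i$, $0\le i<n$, is invariant under $H_V$ and is spanned by compactly supported eigenfunctions. By (A), their eigenvalues are at least $0.2$ from $E$.

The integer matrix $\sum_iH_V^iQ^TQH_V^i$ has the same kernel and norm at most $C^n$. The product of its nonzero eigenvalues is a positive integer, so each is at least $C^{-n^2}$. Since $\|QH_V^i\phi\|\le C^n\|(E-H)\phi\|$, we obtain \eqref{liouville} on the orthogonal complement of the kernel as well.

Let $y$ be $(k+1)$-good. The $k$-bad sites in $B(y,L)$ lie in at most $J$ discs of radius $30\ell$. Some annulus about $y$, of width $L/(10J)$ and contained in $B(y,L/2)$, misses these discs. Let $X$ be the set of their centres enclosed by it. If $X$ is empty, \eqref{iter} gives (ii). Otherwise $X$ is not resonant, so $n_q=0$.

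The set $\{d\le qw+2\ell\}$ has at most $CJq^2w^2$ vertices. By our choice of $\alpha$, the constant in \eqref{liouville} for this set is at most $\Theta=\exp(L^{0.45})$. For $|y'-y|\le1$ and any $\psi$, put
\[
\mathcal F=|(E-H)\psi|_{B(y',L)},\qquad\mathcal S=e^{-L^{0.9}}|\psi|_{B(y',L)} .
\]
We may assume that $\psi$ is supported on vertices. By duality, \eqref{liouville} shows that $\psi$ differs from an element of $\mathcal K_q$ by at most $\Theta L\mathcal F$ in norm. Hence $m_{q-1}\le m_q+2\Theta L\mathcal F$. Applying \eqref{iter} between $\Gamma_{q-1}$ and the outer edge of the annulus gives
\[
m_q\le e^{-\ell^2}m_{q-1}+\Theta\mathcal F+\mathcal S .
\]
Both $m_{q-1}$ and $m_q$ are thus at most $\Theta^2\mathcal F+2\mathcal S$. Now use \eqref{liouville} for $\psi$ cut off at $d=qw$, and \eqref{iter} outside. We obtain $|\psi(y')|\le\Theta^4\mathcal F+\Theta^2\mathcal S$, which is (ii).

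Given $R$, choose $k$ with $L_k\le\sqrt R<L_{k+1}$. All sites within distance $1$ of $U$ are $k$-good, except with probability at most $CR^{20}R^{-500}$. On this event, \eqref{reg} implies \eqref{opaque}. The event depends only on attempts within $13\sqrt R$ of $U$, and it excludes chains of $\sqrt R/10$ attempts meeting $U$. \done

\textit{Proof of Proposition~\ref{P2}.} Let $R_0$ be large, $R_i=10^iR_0$ and $\epsilon_i=\exp(-R_i^{0.4})$. For a site $x$, we define \emph{success at step $i$}. This event depends only on the attempts in $B(x,2R_i)$. On it, these attempts determine $\lambda_i(x)\in I$ and a unit vector $\phi_i$, supported in $B(x,R_i)$, with
\[
\|(H-\lambda_i)\phi_i\|\le\epsilon_i .
\]

For step $0$, plant at $x$ a patch of the periodic tiling of Lemma~\ref{start} that carries an approximate eigenvector at $E_0$ with error below $|I|/100$. Surround it, out to radius $1.8R_0$, by planted copies of $O$ at a fixed spacing, and allow no other attempts in $B(x,2R_0)$. This has probability at least $p_0>0$, uniformly in $x$.

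The restriction of $H$ to $B(x,1.5R_0)$ then has an eigenvalue $\lambda_0$ within $|I|/50$ of $E_0$, whose eigenvector has overlap at least $c/R_0$ with the approximate one. By Lemma~\ref{edge}, the surrounding region has spectrum below $E_*-c_1$, where $c_1$ does not depend on $L_0$. Since $\delta\ll c_1$, the eigenvector decays exponentially there. Truncating at $R_0$ and normalizing gives $\phi_0$.

Given success at step $i$, require the opacity event constructed above, at energy $\lambda_i$ and scale $R_i$, for the annulus $3R_i\le|y-x|\le15R_i$. It involves only new attempts, so it has conditional probability at least $1-R_i^{-100}$. The restriction of $H$ to $B(x,15R_i)$ has an eigenvalue $\lambda_{i+1}$ within $2\epsilon_i$ of $\lambda_i$, whose eigenvector has overlap at least $c/R_i$ with $\phi_i$. By opacity, this eigenvector is at most $2^{-3\sqrt{R_i}}$ near radius $10R_i$. Truncating and normalizing gives $\phi_{i+1}$.

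Thus all steps succeed with probability at least $p_0/2$, and $|\lambda_{i'}-\lambda_i|\le3\epsilon_i$ for $i'\ge i$. For each fixed $E$,
\begin{equation}\label{anti}
\PP\bigl(\text{success at }i,\ |\lambda_i(x)-E|\le e^{-R_i^{1/3}}\bigr)\le R_i^{-100},
\end{equation}
because on this event $\phi_i$ violates \eqref{opaque} at its maximum.

Stop at the step $n$ with $N^{1/10}\le R_n<10N^{1/10}$. Take order $N$ sites $x$ in the inner half of $D$, at mutual distances above $4R_0$. There are only $O(nR_n^2)$ different laws among the $\lambda_i(x)$ with $i\le n$. Using their quantiles, choose $O(N)$ energies so that each cell has mass at most $R_n^{-3}$ under each of these laws. Using $N$ more, arrange that each cell contains on average at most one of the $\lambda_n(x)$. Both properties survive refinement.

For a cell $\mathcal C$, let $Y_{\mathcal C}$ count the successful $x$ with $\lambda_n(x)\in\mathcal C$ at distance more than $e^{-R_n^{1/3}}$ from its ends. If $Y_{\mathcal C}>0$, the cell is long and contains a level of $H_D$. By \eqref{anti}, $\EE\sum Y_{\mathcal C}\ge cN$.

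In $\EE\sum Y_{\mathcal C}^2$, pairs at distance above $4R_n$ are independent and contribute at most $N$. Now let $4R_i<|x-x'|\le4R_{i+1}$ with $i<n$. Then $\lambda_i(x)$ and $\lambda_i(x')$ are independent. Given $\lambda_i(x)$, the final values can share a cell only if $\lambda_i(x')$ lies in one of two specified cells or in one of three specified intervals of length $6\epsilon_i$. By \eqref{anti}, this has probability at most $2R_n^{-3}+3R_i^{-100}$. There are $O(R_i^2)$ such $x'$ for each $x$, and $\sum_iR_i^{-1}<\infty$. Hence $\EE\sum Y_{\mathcal C}^2\le CN$, and
\[
\EE\,\#\{\mathcal C:Y_{\mathcal C}>0\}\ge\frac{(\EE\sum Y_{\mathcal C})^2}{\EE\sum Y_{\mathcal C}^2}\ge c'N .
\]
\done

\begin{thebibliography}{99}
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, 2004).
\bibitem{Molchanov} S. A. Molchanov, Commun. Math. Phys. \textbf{78}, 429 (1981).
\bibitem{Minami} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
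\bibitem{AALR} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{PJ} F. Pi\'echon and A. Jagannathan, Phys. Rev. B \textbf{51}, 179 (1995).
\bibitem{Zhong} J. X. Zhong, U. Grimm, R. A. R\"omer, and M. Schreiber, Phys. Rev. Lett. \textbf{80}, 3996 (1998).
\bibitem{GR} U. Grimm and R. A. R\"omer, \emph{The GOE ensemble for quasiperiodic tilings without unfolding: $r$-value statistics}, arXiv:2107.07817.
\bibitem{JT} A. Jagannathan and M. Tarzia, \emph{Electronic states of a disordered 2D quasiperiodic tiling: from critical states to Anderson localization}, arXiv:2210.01762.
\bibitem{BK} J. Bourgain and C. E. Kenig, Invent. Math. \textbf{161}, 389 (2005).
\bibitem{DS} J. Ding and C. K. Smart, Invent. Math. \textbf{219}, 467 (2020).
\bibitem{Imbrie} J. Z. Imbrie, \emph{Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder}, arXiv:1705.01916.
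\bibitem{LLZ} L. Li, S. Liu, and L. Zhang, \emph{Localization near the edge for the lattice Anderson--Bernoulli model in general dimension}, arXiv:2609.30209.
\bibitem{OH} V. Oganesyan and D. A. Huse, Phys. Rev. B \textbf{75}, 155111 (2007).
\bibitem{Atas} Y. Y. Atas, E. Bogomolny, O. Giraud, and G. Roux, Phys. Rev. Lett. \textbf{110}, 084101 (2013).
\bibitem{Solomyak} B. Solomyak, Discrete Comput. Geom. \textbf{20}, 265 (1998).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{88}, 151 (1983).
\bibitem{vDK} H. von Dreifus and A. Klein, Commun. Math. Phys. \textbf{124}, 285 (1989).
\bibitem{LSZ} S. Liu, Y. Shi, and Z. Zhang, \emph{Anderson localization for the hierarchical Anderson--Bernoulli model on $\mathbb Z^d$}, arXiv:2604.18989.
\bibitem{Kenyon} R. Kenyon, Algorithmica \textbf{9}, 382 (1993).
\bibitem{BMS} A. I. Bobenko, C. Mercat, and Yu. B. Suris, J. Reine Angew. Math. \textbf{583}, 117 (2005).
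\bibitem{deBruijn} N. G. de Bruijn, J. Phys. Colloques \textbf{47}, C3-9 (1986).
\bibitem{CD} G. Choquet and J. Deny, C. R. Acad. Sci. Paris \textbf{250}, 799 (1960).
\bibitem{Macaulay} F. S. Macaulay, \emph{The Algebraic Theory of Modular Systems} (Cambridge University Press, 1916), Chap.~I.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4.
\end{thebibliography}

\end{document}
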